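\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Explicit linear bounds for universal sums of $m$-gonal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma_m$ be the least integer such that a weighted sum of generalized $m$-gonal numbers which represents $1,\dots,\gamma_m$ is universal. We prove that $19m-58\le\gamma_m\le 10^{12}m$ for $m\ge 5500$. We also show that the corresponding constant for ordinary $m$-gonal numbers, for which only a cubic bound was known, grows linearly in $m$.
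\end{abstract}
\maketitle

\section{Introduction And Statement Of Results}\label{sec:intro}

A quadratic polynomial is called \emph{universal} if it represents all positive integers. For a positive definite quadratic form with integral Gram matrix, the Fifteen Theorem of Conway and Schneeberger (see \cite{Bhargava}) reduces universality to the representation of $1,\dots,15$. For weighted sums of triangular numbers, Bosma and Kane \cite{BosmaKane} showed that $1,\dots,8$ suffice. We study the length of the analogous test for the sums
\begin{equation}\label{eqn:f}
f(x)=\sum_{j=1}^n a_jP_m(x_j),\qquad P_m(x):=(m-2)\frac{x(x-1)}{2}+x,
\end{equation}
of \emph{generalized $m$-gonal numbers}, where the $a_j$ are positive integers and $x_j\in\Z$.

The \emph{truant} of a non-universal sum is the least positive integer which it fails to represent. Kane and Liu \cite{KaneLiu} proved that for each $m\ge3$ there is a largest truant $\gamma_m$. Thus $\gamma_m$ is the least integer such that every sum \eqref{eqn:f} representing $1,\dots,\gamma_m$ is universal. Besides $\gamma_3=\gamma_6=8$ and $\gamma_4=15$, one knows that $\gamma_5=109$ by Ju \cite{Ju} and $\gamma_8=60$ by Ju and Oh \cite{JuOh}.

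The main theorem of \cite{KaneLiu} states that $m-4\le\gamma_m\ll_\varepsilon m^{7+\varepsilon}$, the lower bound being due to Guy \cite{Guy}. Kim and Park \cite{KimPark} then proved that $\gamma_m\le C(m-2)$ with an unspecified absolute constant $C$. Banerjee et al.\ \cite[Corollary 1.2]{BBK} showed for $m\ge14$ that $\gamma_m\ge3m-12$ if $m\not\equiv2\pmod 3$ and $\gamma_m\ge 2m-9$ otherwise. They asked for the best $C$ for large $m$, and for better lower bounds on it.

Less is known in Fermat's original setting, where $x_j\ge0$. Let $\gamma_m^+$ denote the analogue of $\gamma_m$ under this restriction. Park \cite[Theorem 1.2 and Remark 1.3]{Park} proved that $\gamma_m^+$ exists for all $m\ge 3$ and is $O(m^3)$, and posed the problem of finding its order of growth.

\begin{theorem}\label{thm:main}
Suppose that $m\ge5500$.
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item A sum \eqref{eqn:f} which represents the positive integers up to $2656m$ represents every integer $N\ge10^{12}m$. In particular,
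\[
\gamma_m\le 10^{12}m.
\]
\item There is a sum \eqref{eqn:f} which represents every positive integer except $19m-58$. In particular,
\[
\gamma_m\ge 19m-58.
\]
\item We have
\[
m-1\le\gamma_m^+\le10^{20}m.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
To our knowledge, (1) gives the first numerical constant in the linear bound. Part (2) raises the slope of the lower bound from $2$ or $3$ to $19$, with no congruence condition on $m$. Part (3) shows that $\gamma_m^+\asymp m$, which solves Park's problem. We do not determine $\gamma_m$, nor do we prove that $\gamma_m/m$ converges. For large $m$ we know of no truant exceeding $19m-58$, and we have not optimized the constants $10^{12}$ and $10^{20}$.
\end{remark}

As in Cauchy's method and in \cite{KimPark}, we vary a few of the variables while keeping $\sum a_jx_j$ fixed, so that $f$ changes by multiples of $m-2$. The argument in \cite{KimPark} needs a case-by-case search for locally universal sublattices. We avoid this by starting from a representation of a small integer congruent to $N$ modulo a suitable multiple of $m-2$, which supplies all the required local solutions. What remains is a representation problem for a shifted lattice of rank $12$. We bound the Eisenstein part of its theta series from below in Section \ref{sec:Eisenstein} and the cuspidal part from above in Section \ref{sec:cusp}. The sum needed for (2) is constructed in Section \ref{sec:truant}, and Section \ref{sec:proof} completes the proof.

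\section{Preliminaries}\label{sec:prelim}

Throughout, $M:=m-2$ and $\e(z):=e^{2\pi iz}$. For a tuple $\mathbf a$ of positive integers with sum $s$, put
\[
\cA(x):=\sum_j a_j\binom{x_j}{2},\qquad \cB(x):=\sum_j a_jx_j,\qquad R_A(\mathbf a):=\{\cB(x): x_j\in\Z,\ \cA(x)=A\}.
\]
Then $\sum a_jP_m(x_j)=M\cA(x)+\cB(x)$. The substitutions $x_j\mapsto1-x_j$ and $x_j\mapsto-x_j$ show that
\begin{equation}\label{eqn:sym}
B\in R_A(\mathbf a)\iff s-B\in R_A(\mathbf a)\iff -B\in R_{A+B}(\mathbf a).
\end{equation}
Since $-\binom x2\le x\le1+\binom x2$ for $x\in\Z$, we also have
\begin{equation}\label{eqn:range}
R_A(\mathbf a)\subseteq[-A,s+A].
\end{equation}

Write $s_j:=a_1+\dots+a_j$, with $s_0:=0$. The following observation is standard (cf.\ \cite[Lemma 2.1]{KimPark}).

\begin{lemma}\label{lem:head}
Suppose that $m\ge4100$, that $a_1\le\dots\le a_n$, and that $f$ represents $1,\dots,m-4$. Then $n\ge13$ and
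\begin{equation}\label{eqn:head}
a_j\le s_{j-1}+1\le2^{j-1}\qquad(1\le j\le13).
\end{equation}
\end{lemma}
\begin{proof}
Let $j\le 13$ and assume \eqref{eqn:head} for smaller indices. Then $s_{j-1}+1\le2^{j-1}\le m-4$. Since $P_m(x)\ge m-3$ for $x\ne0,1$, the integer $s_{j-1}+1$ is a subset sum of the coefficients. The subset must contain an index $i\ge j$, and so $a_j\le a_i\le s_{j-1}+1$.
\end{proof}

From here to the end of Section \ref{sec:cusp}, we fix $(a_1,\dots,a_{13})$ satisfying \eqref{eqn:head}. The symbols $\cA$, $\cB$ and $s=s_{13}<2^{13}$ refer to this tuple. Note that $a_1=1$. Put
\[
b(x,y):=\sum_{j=1}^{13}a_jx_jy_j,\qquad Q(x):=\tfrac12b(x,x),\qquad L:=\{\lambda\in\Z^{13}:\cB(\lambda)=0\}.
\]
On $L$ we have $Q=\cA$, so $Q(L)\subseteq\Z$. We write $L^\#\subseteq\Q L$ for the dual of $L$ with respect to $b$.

If $e_1,\dots,e_{13}$ is the standard basis, then the vectors $v_j:=e_j-a_je_1$ with $2\le j\le13$ form a basis of $L$. Its Gram matrix is
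\begin{equation}\label{eqn:gram}
\bigl(b(v_i,v_j)\bigr)_{i,j}=\operatorname{diag}(a_2,\dots,a_{13})\cdot(\delta_{ij}+a_j)_{i,j}.
\end{equation}
The Gram determinant of $v_2,\dots,v_j$ is $a_2\cdots a_js_j$. Hence
\begin{equation}\label{eqn:Dq}
D:=\det L=s\prod_{j=2}^{13}a_j<2^{91},\qquad q:=\prod_p p^{\lfloor\ord_p(D)/8\rfloor}\le D^{1/8}<2656.
\end{equation}
The Gram--Schmidt vectors $v_j^*$ satisfy $d_j:=b(v_j^*,v_j^*)=a_js_j/s_{j-1}\le3a_j$. An element $\eta\in L^\#$ is determined by the integers $\eta_j:=b(\eta,v_j)$, and
\begin{equation}\label{eqn:triangular}
2Q(\eta)=\sum_{j=2}^{13}\frac{b(\eta,v_j^*)^2}{d_j}=\sum_{j=2}^{13}\frac{\bigl(\eta_j+l_j(\eta_2,\dots,\eta_{j-1})\bigr)^2}{d_j}
\end{equation}
for certain linear forms $l_j$.

Finally, fix $x^0\in\Z^{13}$ and let $\nu:=x^0-\frac{\cB(x^0)}{s}(1,\dots,1)$ be its orthogonal projection to $\Q L$. For $\lambda\in L$ we have
\begin{equation}\label{eqn:F}
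F(\lambda):=Q(\lambda)+b(x^0,\lambda)=\cA(x^0+\lambda)-\cA(x^0)=Q(\nu+\lambda)-Q(\nu).
\end{equation}
Thus $F$ represents a positive integer $\ell$ exactly when the shifted lattice $L+\nu$ represents
\[
h:=\ell+Q(\nu)\ge\ell .
\]
The number of representations is the coefficient $a_\theta(h)$ of $\e(hz)$ in
\[
\theta(z):=\sum_{\lambda\in L}\e\bigl(Q(\nu+\lambda)z\bigr),\qquad z=x+iy,\quad y>0.
\]

\section{The Eisenstein Series}\label{sec:Eisenstein}

Let $r/c$ be a fraction in lowest terms with $c\ge1$, and put $w:=z-r/c$. Splitting $L$ into classes modulo $cL$ and applying Poisson summation to each class gives
\begin{equation}\label{eqn:poisson}
\theta(z)=\frac{\e(rQ(\nu)/c)}{\sqrt D\,(-iw)^6}\sum_{\eta\in L^\#}S(r,c;\eta)\,\e\!\left(\frac{b(\eta,\nu)}{c}-\frac{Q(\eta)}{c^2w}\right),
\end{equation}
where
\[
S(r,c;\eta):=c^{-12}\sum_{\mu\in L/cL}\e\!\left(\frac{rF(\mu)+b(\eta,\mu)}{c}\right).
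\]

\begin{lemma}\label{lem:gauss}
Put $g_j:=\gcd(c,a_j)$. Then
\[
|S(r,c;\eta)|\le c^{-6}\sqrt{s\,g_2\cdots g_{13}}\le c^{-6}\sqrt D.
\]
If $S(r,c;\eta)\ne0$, then for each $j$ we have $g_j\mid2\eta_j$, and $\eta_j$ lies in a residue class modulo $g_j$ which does not depend on $\eta$.
\end{lemma}
\begin{proof}
Let $H:=(L\cap cL^\#)/cL$. Since $F(\mu+\mu')=F(\mu)+F(\mu')+b(\mu,\mu')$, orthogonality gives
\[
|S(r,c;\eta)|^2=c^{-12}\sum_{\mu\in H}\chi(\mu),\qquad \chi(\mu):=\e\!\left(\frac{rF(\mu)+b(\eta,\mu)}{c}\right),
\]
and $\chi$ is a character of $H$. The group $H$ is the kernel of the matrix \eqref{eqn:gram} on $(\Z/c\Z)^{12}$. The first factor in \eqref{eqn:gram} has a kernel of order $g_2\cdots g_{13}$. The second has determinant $s$, so its kernel has order at most $s$. This proves the bound.

If the sum is nonzero, then $\chi$ is trivial. By \eqref{eqn:gram}, the vector $\mu_j:=(c/g_j)v_j$ lies in $L\cap cL^\#$. Hence $rF(\mu_j)/c+\eta_j/g_j\in\Z$. This determines $\eta_j$ modulo $g_j$. It also gives $g_j\mid 2\eta_j$, because
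\[
\frac{F(\mu_j)}{c}=\frac{c}{g_j}\cdot\frac{a_j}{g_j}\cdot\frac{a_j+1}{2}+\frac{a_j}{g_j}\bigl(x^0_j-x^0_1\bigr)\in\tfrac12\Z.\qedhere
\]
\end{proof}

We define the Eisenstein part of $\theta$ by summing the terms $\eta=0$ of \eqref{eqn:poisson} over all fractions:
\begin{equation}\label{eqn:E}
E(z):=\sum_{r/c\in\Q}\frac{\e(rQ(\nu)/c)\,S(r,c;0)}{\sqrt D\,\bigl(-i(z-r/c)\bigr)^6}.
\end{equation}
By Lemma \ref{lem:gauss}, the general term has modulus at most $|cz-r|^{-6}$, so the series converges absolutely and locally uniformly. We unfold the sum over $r$ in a class modulo $c$ and use $\int_{\R+iy}(-iw)^{-6}\e(-hw)\,dw=(2\pi)^6h^5/5!$. This gives
\begin{equation}\label{eqn:aE}
a_E(h):=\int_0^1E(z)\e(-hz)\,dx=\frac{(2\pi)^6h^5}{120\sqrt D}\sum_{c\ge1}\ \sum_{r\in(\Z/c\Z)^\times}S(r,c;0)\,\e\!\left(-\frac{r\ell}{c}\right).
\end{equation}
The double sum is the usual singular series. It converges absolutely, and by the Chinese remainder theorem it is the product of the local densities
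\[
\sigma_p(F,\ell):=\lim_{k\to\infty}p^{-11k}\,\#\{\lambda\bmod p^k: F(\lambda)\equiv\ell\pmod{p^k}\}.
\]
We bound these by a descent of the kind used by Watson \cite{Watson} and Hanke \cite{Hanke}. The argument includes $p=2$.

\begin{lemma}\label{lem:local}
Let $\Phi$ be the sum of a quadratic form $\varphi$ and a linear form in $12$ variables over $\Z_p$. Suppose that the bilinear form $\beta(u,v):=\varphi(u+v)-\varphi(u)-\varphi(v)$ has determinant $d\ne0$, and put $\delta:=\lfloor\ord_p(d)/8\rfloor$. If $\ell\in\Z_p$ and $\Phi(\lambda)\equiv\ell\pmod{p^\delta}$ is solvable, then
\[
\sigma_p(\Phi,\ell)\ge(1-p^{-2})\,p^{-\delta}.
\]
\end{lemma}
\begin{proof}
Let $Z$ be the number of solutions of $\Phi\equiv\ell\pmod p$ which are nonsingular, meaning that the gradient is nonzero modulo $p$. By Hensel's lemma, $\sigma_p(\Phi,\ell)\ge p^{-11}Z$. Let $\rho$ be the rank of $\beta$ modulo $p$, so that $\ord_p(d)\ge12-\rho$.

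Suppose that $\rho\ge6$. Squaring as in Lemma \ref{lem:gauss} gives $|\sum_{\lambda\bmod p}\e(r\Phi(\lambda)/p)|\le p^{12-\rho/2}$ for $p\nmid r$. The gradient vanishes at no more than $p^{12-\rho}$ points. Hence
\[
p^{-11}Z\ge1-(p-1)p^{-3}-p^{-5}\ge1-p^{-2}.
\]

Suppose that $\rho=5$. Then $p$ is odd, since $\beta$ is alternating modulo $2$. If the linear part of $\Phi$ is nonzero on the radical of $\beta$ modulo $p$, then $Z=p^{11}$. Otherwise we complete the square. A nondegenerate quinary form over $\F_p$ takes each nonzero value $p^4\pm p^2$ times and has $p^4-1$ nontrivial zeros. So again $p^{-11}Z\ge1-p^{-2}$.

These cases include $\delta=0$, and we continue by induction on $\delta$. Let $\delta\ge1$, and choose $\lambda_0$ with $\Phi(\lambda_0)\equiv\ell\pmod{p^\delta}$. By Warning's theorem \cite{Warning}, a polynomial of degree at most $2$ in $12$ variables over $\F_p$ which has a zero has at least $p^{10}$ zeros. If no solution modulo $p$ is singular, then $Z\ge p^{10}$ and $\sigma_p(\Phi,\ell)\ge p^{-1}\ge p^{-\delta}$.

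Suppose that both singular and nonsingular solutions exist. After moving a singular one to the origin, the congruence becomes $\varphi\equiv0\pmod p$. It has a solution $v$ with $\beta(v,\cdot)\not\equiv0$. Each line $u+\F_pv$ with $\beta(v,u)\not\equiv0$ contains exactly one solution, and this solution is nonsingular. So $Z\ge(p-1)p^{10}$, which again suffices.

Suppose finally that every solution is singular. Then $\Phi(\lambda_0+\lambda)-\ell\equiv\varphi(\lambda)\pmod p$ as polynomials. All zeros of $\varphi$ modulo $p$ lie in the radical of $\beta$, on which $\varphi$ is additive. They therefore form a subspace, of codimension $k\le2$ by Warning's theorem. On its preimage in $\Z_p^{12}$, put
\[
\Phi'(\lambda):=\frac{\Phi(\lambda_0+\lambda)-\Phi(\lambda_0)}{p},\qquad \ell':=\frac{\ell-\Phi(\lambda_0)}{p}.
\]
The quadratic and linear parts of $\Phi'$ are $\Z_p$-valued, and the new determinant has order $\ord_p(d)+2k-12\le\ord_p(d)-8$. Moreover $\Phi'(0)\equiv\ell'\pmod{p^{\delta-1}}$. By induction,
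\[
\sigma_p(\Phi,\ell)=p^{1-k}\sigma_p(\Phi',\ell')\ge p^{-1}(1-p^{-2})p^{-(\delta-1)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:Eis}
If $\ell$ is a positive multiple of $q$, then $a_E(h)\ge h^5/(10\sqrt D)$.
\end{proposition}
\begin{proof}
Since $F(0)=0\equiv\ell\pmod q$, Lemma \ref{lem:local} applies at every prime. The singular series is therefore at least $6/(\pi^2q)$. The claim follows from \eqref{eqn:Dq} and \eqref{eqn:aE}, because
\[
\frac{(2\pi)^6}{120}\cdot\frac{6}{2656\,\pi^2}>0.117.\qedhere
\]
\end{proof}

\section{The Cuspidal Part}\label{sec:cusp}

We now bound $a_\theta(h)-a_E(h)$ by the classical circle method, using only \eqref{eqn:poisson} and \eqref{eqn:E}. Fix $0<y<\sqrt3/2$. For $z=x+iy$, choose $\gamma\in\mathrm{SL}_2(\Z)$ such that $\gamma z$ lies in the standard fundamental domain. Since $\operatorname{Im}\gamma z>y$, we may take the bottom row of $\gamma$ to be $(c,-r)$ with $c\ge1$. Then
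\[
t=t(x):=\operatorname{Im}\gamma z=\frac{y}{|cz-r|^2}\ge\frac{\sqrt3}{2}.
\]

\begin{lemma}\label{lem:measure}
For every $\kappa>0$ we have $\int_0^1t^3e^{-\kappa t}\,dx\le\frac52\kappa^{-2}$.
\end{lemma}
\begin{proof}
If $t\ge T$, then $c\le(Ty)^{-1/2}$ and $|x-r/c|\le c^{-1}\sqrt{y/T}$. For each $c$, these intervals cover a subset of $[0,1]$ of measure at most $2\sqrt{y/T}$. So $\{x\in[0,1]:t\ge T\}$ has measure at most $2/T$. The function $\psi(T):=T^3e^{-\kappa T}$ increases up to $T=3/\kappa$ and then decreases. Therefore
\[
\int_0^1\psi(t)\,dx\le\int_0^{3/\kappa}\frac2T\,\psi'(T)\,dT=\frac{2(1+5e^{-3})}{\kappa^2}\le\frac{5}{2\kappa^2}.\qedhere
\]
\end{proof}

For the fraction $r/c$ chosen above, put
\[
W=W(x):=c^6\sum_{0\ne\eta\in L^\#}|S(r,c;\eta)|\,e^{-2\pi tQ(\eta)}.
\]

\begin{lemma}\label{lem:W}
We have $\int_0^1t^3W\,dx\le7.7\cdot10^6\cdot2^{91/2}$.
\end{lemma}
\begin{proof}
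The sum of a nonnegative unimodal function over $\Z$ is at most its maximum plus its integral. Hence, for every real $u$,
\begin{equation}\label{eqn:omega}
\sqrt{g_i}\sum_{k\in\Z}e^{-\pi t(g_ik+u)^2/d_i}\le\omega_i:=\sqrt{g_i}+\sqrt{\frac{3a_i}{tg_i}}.
\end{equation}

First let $t\le48$. We use Lemma \ref{lem:gauss} and \eqref{eqn:triangular}, and sum over $\eta_{13},\eta_{12},\dots,\eta_2$ in turn by \eqref{eqn:omega}. Since $1\le g_i\le a_i$, we obtain
\[
t^3W\le t^3\sqrt s\prod_{i=2}^{13}\omega_i\le\sqrt D\,t^3\bigl(1+\sqrt{3/t}\bigr)^{12}=\sqrt D\,\bigl(t^{1/4}+\sqrt3\,t^{-1/4}\bigr)^{12}.
\]
On $[\sqrt3/2,48]$ the right-hand side is largest at $t=48$. So $t^3W\le1.7\cdot10^6\cdot2^{91/2}$ in this range.

Now let $t>48$, and write $\alpha_i:=2^{i-1}\ge a_i$. Then
\[
\omega_i\le\sqrt{g_i}+\tfrac14\sqrt{a_i/g_i}\le\sqrt{a_i}+\tfrac14\le\sqrt{\alpha_i}\,\exp\bigl(\tfrac14\alpha_i^{-1/2}\bigr).
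\]
Since $\exp\bigl(\frac14\sum_{i\ge2}\alpha_i^{-1/2}\bigr)<2$, it follows that
\[
\sqrt s\prod_{i\ne j}\omega_i\le2\cdot2^{91/2}\alpha_j^{-1/2}\qquad(2\le j\le13).
\]
Group the vectors $\eta\ne0$ according to the first index $j$ with $\eta_j\ne0$ and the value $k=\eta_j$. The $j$th term of \eqref{eqn:triangular} is then $k^2/d_j$, and $g_j\le2|k|$ by Lemma \ref{lem:gauss}. We apply \eqref{eqn:omega} for $i>j$ and $\sqrt{g_i}\le\omega_i$ for $i<j$, and find that
\[
W\le2\cdot2^{91/2}\sum_{j=2}^{13}\alpha_j^{-1/2}\sum_{k\ne0}\sqrt{2|k|}\;e^{-\pi tk^2/(3\alpha_j)}.
\]
By Lemma \ref{lem:measure}, the contribution of $t>48$ to the integral is at most
\[
2\cdot2^{91/2}\cdot\frac52\cdot\frac{9}{\pi^2}\cdot2\sqrt2\,\zeta(7/2)\sum_{j=2}^{13}\alpha_j^{3/2}\le6\cdot10^6\cdot2^{91/2}.
\]
Here we used $\zeta(7/2)<1.13$ and $\sum\alpha_j^{3/2}<406000$.
\end{proof}

\begin{proposition}\label{prop:cusp}
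For every positive integer $\ell$ we have $|a_\theta(h)-a_E(h)|\le8\cdot10^{22}\,h^3/\sqrt D$.
\end{proposition}
\begin{proof}
Apply \eqref{eqn:poisson} at the chosen fraction $r/c$. We have $|cw|^{-6}=t^3/y^3$ and $\operatorname{Im}(-1/(c^2w))=t$. So the terms with $\eta\ne0$ contribute at most $y^{-3}t^3W/\sqrt D$. The term $\eta=0$ is the term of \eqref{eqn:E} indexed by $r/c$.

The term of \eqref{eqn:E} indexed by another fraction $r'/c'$ has modulus at most $y^{-3}(\operatorname{Im}\gamma'z)^3$, where $\gamma'\in\mathrm{SL}_2(\Z)$ has bottom row $(c',-r')$. The matrix $\gamma'\gamma^{-1}$ has bottom row $\pm(k,l)$ with $k\ge1$, and distinct fractions give distinct pairs $(k,l)$. Bounding the sum over $l$ by the maximum plus the integral, we see that these terms contribute at most
\[
y^{-3}\sum_{k\ge1}\sum_{l\in\Z}\frac{t^3}{|k\gamma z+l|^6}\le y^{-3}\sum_{k\ge1}t^3\left(\frac{1}{(kt)^6}+\frac{3\pi}{8(kt)^5}\right)\le4y^{-3}.
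\]
Thus $|\theta(z)-E(z)|\le y^{-3}(4+t^3W/\sqrt D)$. By Lemma \ref{lem:W},
\[
|a_\theta(h)-a_E(h)|\le e^{2\pi hy}\int_0^1|\theta(z)-E(z)|\,dx\le e^{2\pi hy}y^{-3}\cdot\frac{8\cdot10^6\cdot2^{91/2}}{\sqrt D}.
\]
Take $y=3/(2\pi h)$, so that $e^{2\pi hy}y^{-3}<185h^3$. Since $2^{91/2}<5\cdot10^{13}$, the claim follows.
\end{proof}

\begin{corollary}\label{cor:key}
Suppose that $(a_1,\dots,a_{13})$ satisfies \eqref{eqn:head}, and let $q$ be as in \eqref{eqn:Dq}. For every $x^0\in\Z^{13}$ and every multiple $\ell\ge9\cdot10^{11}$ of $q$, there exists $x^1\in\Z^{13}$ with
\[
\cA(x^1)=\cA(x^0)+\ell,\qquad\cB(x^1)=\cB(x^0).
\]
\end{corollary}
\begin{proof}
We have $h^2\ge\ell^2>8\cdot10^{23}$, so $a_\theta(h)>0$ by Propositions \ref{prop:Eis} and \ref{prop:cusp}. Hence $F(\lambda)=\ell$ for some $\lambda\in L$. By \eqref{eqn:F}, we may take $x^1=x^0+\lambda$.
\end{proof}

\section{A Sum With A Large Truant}\label{sec:truant}

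Our example begins with the coefficients $1,2,4,7$. In this section $R_A$, written without an argument, stands for $R_A(1,2,4,7)$, and all intervals consist of integers.

\begin{lemma}\label{lem:table}
For $0\le B\le14$, the integers $0\le A\le18$ with $B\notin R_A$ are exactly the following.
\[
\begin{array}{c|l@{\qquad\quad}c|l}
B&A&B&A\\ \hline
0,14&1,2,4,8,9,11,14,15,16,18&4,10&7,8,18\\
1,13&2,4,10,18&5,9&6,11\\
2,12&4&6,8&10\\
3,11&8&7&1,2,4,7,8,9,11,15,16,18
\end{array}
\]
\end{lemma}
\begin{proof}
By \eqref{eqn:sym} we may assume that $B\le7$. If $\cA(x)=A$ and $\cB(x)=B$, then $u=x_1-x_3$, $v=x_3-x_2$ and $w=x_4$ satisfy
\begin{equation}\label{eqn:binary}
3u^2+2uv+5v^2=7\bigl(A-7w^2+Bw\bigr)+\tfrac12B(7-B).
\end{equation}
Conversely, suppose that $(u,v,w)$ solves \eqref{eqn:binary}. Choose $x_1,x_2,x_3$ with differences $u$ and $v$, and put $x_4=w$. Then $\cB(x)^2\equiv B^2\pmod7$. After changing the sign of $(x_1,x_2,x_3)$ if necessary and adding a multiple of $(1,1,1)$ to it, we have $\cB(x)=B$, and hence $\cA(x)=A$. So $B\in R_A$ if and only if \eqref{eqn:binary} is solvable.

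Let $X_B$ be the set of $0\le k\le18$ for which $7k+\frac12B(7-B)$ is a value of $3u^2+2uv+5v^2$. Only values up to $132$ matter, and these occur with $0\le v\le5$. Listing them gives
\begin{align*}
X_0=X_7&=\{0,3,5,6,10,12,13\},\\
X_1=X_6&=\{0,1,3,5,6,7,8,11,14,15,16,17\},\\
X_2=X_5&=\{0,1,2,3,5,7,8,10,13,16,18\},\\
X_3=X_4&=\{0,1,2,3,6,9,10,11,12,14,16,17\}.
\end{align*}
We have $7w^2-Bw>18$ unless $-1\le w\le2$. Therefore $B\in R_A$ if and only if $A$ lies in $X_B+\{0,\,7-B,\,7+B,\,28-2B\}$. This gives the table.
\end{proof}

\begin{lemma}\label{lem:filler}
For every integer $K\ge5369$ there is a tuple of integers in $[59,118]$ with sum $K$ whose subset sums include $[59,K-59]$.
\end{lemma}
\begin{proof}
The $j$-element subsets of $\{59,\dots,118\}$ have as sums all integers in $[59j+\binom j2,\,118j-\binom j2]$. For $1\le j\le58$ there is no gap between the $j$th interval and the next, since $(j-1)(j-58)\le0$. So $(59,\dots,118)$ has the required property for $K=5310$. Adjoining an entry from $[59,118]$ preserves the property, and every integer $K-5310\ge59$ is a sum of such entries.
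\end{proof}

\begin{proposition}\label{prop:truant}
Let $m\ge5440$, and let $\mathbf c$ be a tuple as in Lemma \ref{lem:filler} with $K=M-69$. Then the sum \eqref{eqn:f} with coefficients
\[
\mathbf a=(1,2,4,7,12,27,36,\mathbf c,M-60)
\]
has truant $19M-20=19m-58$.
\end{proposition}
\begin{proof}
The entries of $\mathbf a$ add up to $2M-40$. By \eqref{eqn:sym}, each set $R_A(\mathbf a)$ is therefore symmetric about $M-20$.

\emph{Step 1: $19M-20$ is not represented.} Suppose that $19M-20=AM+B$ with $B\in R_A(\mathbf a)$. If $A\ge19$, then $B<-A$. If $A\le17$, then $B>2M-40+A$. So \eqref{eqn:range} forces $A=18$ and $B=M-20$.

Every variable whose coefficient exceeds $18$ is then $0$ or $1$. After replacing each $x_j$ by $1-x_j$ if necessary, we may assume that the last variable is $1$. The other variables then contribute $40$ to $B$. Those with coefficients $27$, $36$ and $\mathbf c$ contribute $0$, $27$, $36$ or at least $59$. The last option is excluded by \eqref{eqn:range}. Hence $R_{18}(1,2,4,7,12)$ contains $40$, $13$ or $4$.

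The variable with coefficient $12$ lies in $\{0,1\}$ or in $\{-1,2\}$. Accordingly,
\[
R_{18}\cap\{-8,1,4,13,28,40\}\ne\emptyset\qquad\text{or}\qquad R_6\cap\{-20,-11,16,25,52\}\ne\emptyset.
\]
By \eqref{eqn:sym} and \eqref{eqn:range}, at least one of
\[
8\in R_{10},\qquad 1\in R_{18},\qquad 4\in R_{18},\qquad 14\in R_4,\qquad 2\in R_4
\]
holds. Each of these contradicts Lemma \ref{lem:table}.

\emph{Step 2: all smaller integers are represented.} The subset sums of the first seven coefficients fill $[0,89]$. Every integer from $59$ to $19M-21$ can be written as $AM+B$ with
\[
0\le A\le18,\qquad59\le B\le M+58,\qquad(A,B)\ne(18,M-20).
\]
We show that $B\in R_A(\mathbf a)$ for all such pairs.

Since $A$ is a subset sum of the first seven coefficients, \eqref{eqn:sym} shows that $-A$ and $89+A$ lie in $R_A(1,2,4,7,12,27,36)$. Adding subset sums of $\mathbf c$, and then $0$ or $M-60$, gives
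\[
R_A(\mathbf a)\supseteq[59-A,\ M-39+A]\cup[M-1-A,\ 2M-99+A].
\]
By symmetry, it remains to treat $B=M-20+k$ with $A\le17$ and $0\le k\le18-A$.

The coefficients other than $1,2,4,7$ have total $2M-54$. Their subset sums include $M-60+j$ for $j=12,36,39,48$, and also the complementary sums. In particular they include $M-20-j$ for $j=-14,-8,1,4,10$. It is therefore enough to show that
\[
R_A\cap\{k-14,\ k-8,\ k+1,\ k+4,\ k+10\}\ne\emptyset.
\]
We read this off from Lemma \ref{lem:table}.

If $k\le10$, then $k+1$ or $k+4$ lies in $R_A$ unless $(A,k)$ is one of $(7,3)$, $(8,3)$, $(7,6)$, $(8,6)$, $(8,10)$. In the first two cases $k+10=13\in R_A$. In the next two, $2\in R_{A-2}$, and so $k-8=-2\in R_A$ by \eqref{eqn:sym}. In the last, $k-8=2\in R_8$.

If $k\ge11$, then $A\le18-k$ implies that $k-8\in R_A$, unless $k=15$ and $A\in\{1,2\}$. For these two cases we have $k-14=1\in R_1$ and, taking $x=(1,2,1,1)$, $k+1=16\in R_2$.
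\end{proof}

\section{Universality and the proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Suppose that $f$ represents all positive integers up to $2656m$, and order its coefficients increasingly. By Lemma \ref{lem:head}, the first thirteen satisfy \eqref{eqn:head}. Let $\cA$, $\cB$, $s$ and $q$ refer to these thirteen coefficients.

Given $N\ge10^{12}m$, let $N'$ be the least nonnegative residue of $N$ modulo $qM$. Since $q<2656$, we have $N'=f(x)$ for some $x$. Let $x^0$ consist of the first thirteen entries of $x$. The integer $\ell:=(N-N')/M$ is a multiple of $q$ and exceeds $9\cdot10^{11}$. Replace $x^0$ by the vector $x^1$ of Corollary \ref{cor:key}, and keep the other entries of $x$. The value of $f$ becomes $N'+M\ell=N$.

(2) Let $f$ be the sum in Proposition \ref{prop:truant}, and let $N=19m-58$ be its truant. Then $\gamma_m\ge N$. As in \cite{KaneLiu}, adjoin $m$ coefficients equal to $N+1$ and one equal to $2N+1$. The new sum still misses $N$. By Cauchy's theorem, every nonnegative integer is a sum of $m$ $m$-gonal numbers, so the coefficients $N+1$ produce every nonnegative multiple of $N+1$. Adding one of $0,\dots,N-1$ or $2N+1$ gives every nonnegative integer other than $N$.

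(3) All variables are now required to be nonnegative. The sum with $m-2$ coefficients equal to $1$ has truant $m-1$, because $P_m(2)=m$. This gives the lower bound.

For the upper bound, suppose that $f$ represents all positive integers up to $2656m$, and keep the notation of (1). We show that $f$ represents every $N\ge10^{20}m$. As in Cauchy's proof and in \cite{Park}, nonnegativity will come from making the linear part large. We do this by translating the first thirteen variables, using
\begin{equation}\label{eqn:shift}
P_m(x+\tau)=P_m(x)+M\tau x+P_m(\tau).
\end{equation}
Let $\tau$ be the largest nonnegative multiple of $q$ such that
\[
N_\tau:=N-sP_m(\tau)\ge3\cdot10^4M\tau.
\]
Since $s<2^{13}$ and $P_m(\tau)\le M\tau^2/2$, this inequality holds for the multiple of $q$ in $[10^8,10^8+q)$. Thus $\tau\ge10^8$. By maximality and \eqref{eqn:shift},
\[
N_\tau<3\cdot10^4M(\tau+q)+s\bigl(Mq\tau+P_m(q)\bigr)\le3\cdot10^7M\tau.
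\]

Let $N'$ be the least nonnegative residue of $N_\tau$ modulo $qM$. Write $N'=f(x)$ with all $x_j\ge0$, and let $x^0$ consist of the first thirteen entries of $x$. Then $\cA(x^0)<q$, and \eqref{eqn:range} gives $0\le\cB(x^0)\le s+q<11000$. The integer
\[
\ell:=\frac{N_\tau-N'}{M}-\tau\cB(x^0)
\]
is a multiple of $q$ and satisfies $10^{12}\le10^4\tau\le\ell\le3\cdot10^7\tau$. Let $x^1$ be given by Corollary \ref{cor:key}. Then
\[
\cA(x^1)<q+3\cdot10^7\tau<\tfrac12\tau^2,
\]
so $x^1_j>-\tau$ for every $j$. Replace $x^0$ by $x^1+(\tau,\dots,\tau)$, and keep the other entries of $x$. The resulting vector has nonnegative entries. By \eqref{eqn:shift}, the value of $f$ at this vector is
\[
N'+M\ell+M\tau\cB(x^0)+sP_m(\tau)=N_\tau+sP_m(\tau)=N.\qedhere
\]
\end{proof}

\end{document}
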